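# The Calculus of Constructions Has No β-Recursor: Rigidity of Types in Normalizing Pure Type Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impredicative encodings give the natural numbers an iterator, but they give a recursor only in a weak sense: its equation holds for each numeral and fails for a variable. Spławski and Urzyczyn conjectured that no encoding in System F does better. Their tool, a comparison of the depths of types, is unavailable once a calculus has type operators.

We prove that no recursor is definable modulo β in System F$_\omega$ or in the Calculus of Constructions, under any assumptions. The same holds in every weakly normalizing functional pure type system, at every sort closed under arrows. This follows from a rigidity theorem: a function from a type to itself that has a left inverse modulo β is the identity. The proof uses a type-preserving translation that turns one nontrivial self-embedding into a solution of a *negative* recursive embedding problem. The translation also shows that Type:Type has a recursor if and only if it has a fixed-point combinator.

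**Keywords:** Pure type systems, Impredicative encodings, Primitive recursion, Retractions, Syntactic models

## 1 Introduction

A polymorphic λ-calculus can represent data without any primitive data types. The natural numbers, for example, are represented by the type $\Pi X{:}{*}.\,X\to(X\to X)\to X$, and every term algebra has a similar encoding [5].

Structural recursion has two forms. An *iterator* passes only the result of the recursive call to the step function. A *recursor* also passes the predecessor:

$$\mathsf{Rec}\,a\,f\,\mathsf Z=_\beta a,\qquad \mathsf{Rec}\,a\,f\,(\mathsf S\,x)=_\beta f\,x\,(\mathsf{Rec}\,a\,f\,x).\tag{1}$$

The Church encoding validates the equations of the iterator. Its usual recursor validates (1) when $x$ is a numeral, because it rebuilds the predecessor, but not when $x$ is a variable. This defect was one reason for adding primitive inductive types to the Calculus of Constructions [16].

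The failure of one encoding does not exclude another. Spławski and Urzyczyn [17] conjectured that recursors cannot be defined in System F by β-reduction. They proved the corresponding statement for retract types, by showing that a type cannot be embedded in a type of smaller depth. Such a comparison says nothing about a successor, which embeds a type in itself. It also fails in F$_\omega$ and the Calculus of Constructions, where a single type can hold types of every depth.

**Our contributions.** We settle the question for these stronger calculi by an argument that does not inspect the encoding.

- We define a family of *wrapping translations* from a functional pure type system to itself, and prove that they preserve typing and reduction (Lemma 3 and Theorem 1).
- We prove that types in a weakly normalizing functional system are *rigid*: if $e,p:A\to A$ and $p\,(e\,x)=_\beta x$, then $e\,x=_\beta x$ (Theorem 3). In particular, two types that embed in each other are convertible.
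- We conclude that no system of the λ-cube has terms satisfying (1), in any context (Theorem 4). The System F case is the conjecture of [17]. Lists, streams and retract types are covered as well.
- We prove that in Type:Type the existence of a recursor is equivalent to the existence of a fixed-point combinator (Theorem 5), an open problem [8, 13].

All results concern explicitly typed calculi and β-conversion. We make no claim about βη-conversion or type assignment systems.

**Organization of the paper.** Section 2 explains the difficulty and the idea of the proof. Section 3 introduces pure type systems and embeddings. Section 4 defines the translation, and Section 5 derives rigidity from it. Section 6 treats recursors and Type:Type. Sections 7 and 8 discuss related work and conclude. The typing rules and the proofs by induction on syntax are in the appendices.

## 2 Motivation

This section is informal, and later proofs do not depend on it.

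### 2.1 Recursors: The Successor as an Embedding

Given (1), put $p=\mathsf{Rec}\,\mathsf Z\,(\lambda u\,v.\,u)$. Then $p\,(\mathsf S\,x)=_\beta x$. So $\mathsf S\,x$ is a term of the numeral type $N$ that stores an arbitrary element of $N$ and returns it untouched. We want to show that no type has room for such a copy of itself.

### 2.2 Type Operators: One Type Holds Many

In F$_\omega$ a type can hold much more than its shape suggests. Assume $o:*$ and $\mathit{junk}:\Pi X{:}{*}.X$. Put $\tau_0=o$ and $\tau_{n+1}=o\to\tau_n$. Following the treatment of dynamic types in [2, 7], define

$$
\begin{aligned}
\mathit{Eq}\,X\,Y&=\Pi F{:}{*}{\to}{*}.\;F X\to F Y,\\
\mathit{Rep}\,X&=\Pi F{:}{*}{\to}{*}.\;F o\to(\Pi Y{:}{*}.\,F Y\to F(o\to Y))\to F X,\\
U&=\Pi C{:}{*}.\;(\Pi X{:}{*}.\,\mathit{Rep}\,X\to X\to C)\to C .
\end{aligned}
$$

We store $x:\tau_n$ in $U$ together with the evident element of $\mathit{Rep}\,\tau_n$. To recover it, instantiate $F X$ with the Church product $\mathit{Eq}\,X\,\tau_0\times\dots\times\mathit{Eq}\,X\,\tau_n$. Start with reflexivity in the first component, shift by congruence at each step, and fill the remaining components with junk. The last component reduces to reflexivity, and casting along it returns $x$.

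Thus every $\tau_n$ embeds in $U$. Richer versions of $\mathit{Rep}$ describe richer classes of types. A proof for F$_\omega$ must exclude every scheme of this kind that manages to describe its own type.

### 2.3 Wrapping: Hiding a Function in a Variable

An embedding returns $x$ untouched, so it also returns anything that we hide in $x$. We reinterpret the whole calculus so that a value of type $T$ consists of an ordinary value and an extra function of type $T\to T$. Abstractions carry the identity as their extra function, and application ignores it.

Let $D$ be the type of ordinary values that interprets $N$. The variable $x$ now ranges over pairs, of type roughly $D\times(D\to D)$. If $\mathsf S\,x$ is an abstraction, its extra function is the identity, so all of $x$ must be stored in its ordinary part. Hence $D\times(D\to D)$ embeds in $D$. Self-application is then typable, which contradicts normalization.

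## 3 Pure Type Systems and Embeddings

### 3.1 Syntax and Standard Properties

A *pure type system* (PTS) is given by sets of sorts $\mathcal S$, axioms $\mathcal A\subseteq\mathcal S^2$ and rules $\mathcal R\subseteq\mathcal S^3$. Its terms are

$$M,N,A,B::=x\mid s\mid \Pi x{:}A.B\mid\lambda x{:}A.M\mid M\,N\qquad(s\in\mathcal S).$$

Appendix A gives the typing rules. We write $\twoheadrightarrow$ for β-reduction in zero or more steps, and we omit domain annotations that are evident. A term is *legal* in $\Gamma$ if it is a sort or has a type in $\Gamma$. A *type* is a sort or a term whose type is a sort. The system is *weakly normalizing* if every term legal in some context has a β-normal form.

Throughout, the system is *functional*: $\mathcal A$ and $\mathcal R$ are graphs of partial functions. We fix a sort $*$ with $(*,*,*)\in\mathcal R$, and assume nothing else about it. In the Calculus of Constructions, either sort may be chosen.

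We use the following standard results [3, Sect. 5.2].

- Reduction is Church–Rosser. Hence convertible products have convertible components.
- The thinning, substitution and generation lemmas hold.
- If $\Gamma\vdash M:A$, then $A$ is a type.
- A judgment remains derivable when its context, subject or type is reduced (subject reduction).
- Two types of the same term are convertible.

Church–Rosser, subject reduction and uniqueness of types combine into the following form, where contexts are compared entry by entry.

> **(U)** If $\Gamma_1=_\beta\Gamma_2$, $\;\Gamma_i\vdash M_i:A_i$ for $i=1,2$, and $M_1=_\beta M_2$, then $A_1=_\beta A_2$.

### 3.2 Embeddings

**Definition 1 (Embedding).** Let $\Gamma\vdash A:*$ and $\Gamma\vdash B:*$. A term $\Gamma\vdash e:A\to B$ is an *embedding* if there is $\Gamma\vdash p:B\to A$ such that $p\,(e\,x)=_\beta x$ for a fresh variable $x$. We then write $A\lhd B$. The embedding is *trivial* if $e\,x\twoheadrightarrow x$, and *proper* if $e\,x$ reduces to an abstraction.

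Embeddings compose. The next lemma needs neither types nor normalization.

**Lemma 1.** *Every embedding is trivial or proper.*

## 4 Wrapping Translations

### 4.1 Wrappers

**Definition 2 (Wrapper).** A *wrapper* consists of a well-formed context $\Delta$ and three terms $W$, $\mathsf{in}$, $\mathsf{out}$. Their free variables are among those of $\Delta$ and one further variable $X$. A subscript $T$ denotes substitution of $T$ for $X$. We require the following.

- **W1.** The term $\mathsf{in}$ is an abstraction with domain $X$, and $\mathsf{out}$ is an abstraction with domain $W$.
- **W2.** If $\Gamma$ extends $\Delta$ and $\Gamma\vdash T:*$, then in $\Gamma$ we have $W_T:*$, $\;\mathsf{in}_T:T\to W_T$ and $\mathsf{out}_T:W_T\to T$.
- **W3.** $\mathsf{out}_T\,(\mathsf{in}_{T'}\,M)\twoheadrightarrow M$ for all terms $T,T',M$.
- **W4.** If $W_T=_\beta W_{T'}$, then $T=_\beta T'$. If $W_T$ is legal in a context, so is $T$.

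There is no positivity condition on $W$. The pairs of Section 2.3 can be encoded using the rule $(*,*,*)$ alone.

**Example 1.** Let $\Delta$ be empty, and put

$$
\begin{aligned}
W_T&=(T\to(T\to T)\to T)\to T,\\
\mathsf{in}_T&=\lambda a{:}T.\,\lambda z.\;z\,a\,(\lambda y{:}T.\,y),\\
\mathsf{out}_T&=\lambda w{:}W_T.\;w\,(\lambda a{:}T.\,\lambda k{:}T{\to}T.\;a).
\end{aligned}
$$

Conditions W1–W3 are immediate. Since $T$ is the domain of the domain of $W_T$, condition W4 follows from Church–Rosser and generation.

### 4.2 Translation

Fix a wrapper. We keep the variables of $\Delta$ distinct from those of the terms being translated.

Suppose that $\Gamma\vdash M:B$, where $B$ is a sort or a product. We call $M$ *boxed* if $\Gamma\vdash B:*$. This notion applies to every typable sort, product and abstraction. It also applies to the function part of an application and to the domain and codomain of a product.

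**Lemma 2 (Stability).** *Whether $M$ is boxed does not depend on the choice of $B$. It is unchanged by thinning, by well-typed substitution, and by reduction of $M$ or $\Gamma$. The sort of a typable type is unique and is unchanged by the same operations.*

The translation inserts $\mathsf{in}$ where a boxed term is built and $\mathsf{out}$ where it is used. These terms need type subscripts, which are determined only up to conversion. We therefore translate a term to a *set* of terms, allow arbitrary subscripts, and select the well-typed members afterwards.

**Definition 3 (Translation).** For a term typable in $\Gamma$, define $[\![M]\!]$ by the following clauses. Term constructors act elementwise on sets, and $\Gamma$ is extended under binders.

$$
\begin{aligned}
[\![x]\!]&=\{x\}\\
[\![M\,N]\!]&=[\![M]\!]^\circ\,[\![N]\!]\\
[\![s]\!]&=\mathsf{pack}(\{s\})\\
[\![\Pi x{:}A.B]\!]&=\mathsf{pack}(\Pi x{:}[\![A]\!]^+.\,[\![B]\!]^+)\\
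[\![\lambda x{:}A.M]\!]&=\mathsf{pack}(\lambda x{:}[\![A]\!]^+.\,[\![M]\!])
\end{aligned}
$$

Here $\mathsf{pack}(\mathcal L)=\{\mathsf{in}_T\,L\mid L\in\mathcal L,\ T\text{ any term}\}$ if the term being translated is boxed, and $\mathsf{pack}(\mathcal L)=\mathcal L$ otherwise. The two auxiliary sets are

$$
\begin{aligned}
[\![M]\!]^\circ&=\begin{cases}\{\mathsf{out}_T\,M'\mid M'\in[\![M]\!],\ T\text{ any term}\}&\text{if }M\text{ is boxed},\\ [\![M]\!]&\text{otherwise},\end{cases}\\[1ex]
[\![A]\!]^+&=\begin{cases}\{W_{A'}\mid A'\in[\![A]\!]^\circ\}&\text{if }\Gamma\vdash A:*,\\ [\![A]\!]^\circ&\text{for any other type }A.\end{cases}
\end{aligned}
$$

For every sort $s$ we also put $s$ itself into $[\![s]\!]^\circ$. If $s$ has no type, this is the only member.

A *translation of the context* $x_1{:}A_1,\dots,x_n{:}A_n$ is a well-formed context $\Delta,x_1{:}A_1',\dots,x_n{:}A_n'$ with $A_i'\in[\![A_i]\!]^+$.

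Sorts and products can be boxed only if some axiom has the form $(s,*)$. A reader interested in the lower sort of the λ-cube may ignore those cases.

### 4.3 Basic Properties

**Lemma 3 (Substitution and Simulation).**

1. *Let $\Gamma,x{:}A,\Theta\vdash M:B$ and $\Gamma\vdash N:A$. If $M'\in[\![M]\!]$ and $N'\in[\![N]\!]$, then $M'[x:=N']\in[\![M[x:=N]]\!]$.*
2. *Let $M$ be typable and $M\twoheadrightarrow N$. Every member of $[\![M]\!]$ reduces to a member of $[\![N]\!]$.*

*Both statements also hold with $[\![M]\!]^\circ$ or $[\![M]\!]^+$ in place of $[\![M]\!]$, where these are defined, and the same superscript in the conclusion.*

Typing determines the subscripts up to conversion.

**Lemma 4 (Coherence).** *Let $M_1,M_2\in[\![M]\!]$ be legal in $\Gamma_1$ and $\Gamma_2$ respectively, where $\Gamma_1=_\beta\Gamma_2$. Then $M_1=_\beta M_2$. The same holds for $[\![M]\!]^\circ$ and $[\![M]\!]^+$.*

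**Theorem 1 (Preservation of Typing).** *Every well-formed context has a translation. If $\Gamma'$ is any translation of $\Gamma$, the following hold.*

1. *If $\Gamma\vdash M:A$, then $\Gamma'\vdash M':A'$ for some $M'\in[\![M]\!]$ and $A'\in[\![A]\!]^+$.*
2. *If $\Gamma\vdash A:s$, then $\Gamma'\vdash A^\circ:s$ and $\Gamma'\vdash A^+:s$ for some $A^\circ\in[\![A]\!]^\circ$ and $A^+\in[\![A]\!]^+$.*

By coherence and the conversion rule, the type $A'$ in part 1 may be replaced by any member of $[\![A]\!]^+$ that has a sort in $\Gamma'$. None of these results assumes normalization.

## 5 Recursive Embeddings and Rigidity

A single proper self-embedding solves $W_D\lhd D$ for every wrapper.

**Theorem 2 (Recursive Embedding).** *Suppose that $\Gamma\vdash A:*$ and that $A$ has a proper embedding into itself. For every wrapper there are a translation $\Gamma'$ of $\Gamma$ and terms*

$$\Gamma'\vdash D:*,\qquad\Gamma'\vdash\mathsf{fold}:W_D\to D,\qquad\Gamma'\vdash\mathsf{unfold}:D\to W_D$$

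*such that $\mathsf{unfold}\,(\mathsf{fold}\,x)\twoheadrightarrow x$ for a fresh variable $x$.*

*Proof.* Let $e$ be the embedding and $p$ its left inverse. Let $E$ be an abstraction to which $e\,x$ reduces, and put $P=p\,y$ for a fresh $y$. By subject reduction and Church–Rosser,

$$\Gamma,x{:}A\vdash E:A,\qquad\Gamma,y{:}A\vdash P:A,\qquad P[y:=E]\twoheadrightarrow x.$$

By Theorem 1, choose a translation $\Gamma'$ and $D\in[\![A]\!]^\circ$ with $\Gamma'\vdash D:*$. Then $W_D\in[\![A]\!]^+$, so $\Gamma',x{:}W_D$ is a translation of $\Gamma,x{:}A$, and likewise for $y$. Theorem 1 and the remark after it give $E'\in[\![E]\!]$ and $P'\in[\![P]\!]$ with

$$\Gamma',x{:}W_D\vdash E':W_D,\qquad\Gamma',y{:}W_D\vdash P':W_D.$$

The product type of the abstraction $E$ is convertible to $A$, so it has sort $*$ by (U). Hence $E$ is boxed and $E'$ has the form $\mathsf{in}_T\,L$. The term $\mathsf{out}_D\,E'$ has type $D$ and reduces to $L$ by W3. Therefore

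$$\Gamma',x{:}W_D\vdash L:D.$$

Subscripts are arbitrary, so $\mathsf{in}_D\,L$ also belongs to $[\![E]\!]$. Define

$$\mathsf{fold}=\lambda x{:}W_D.\,L,\qquad\mathsf{unfold}=\lambda d{:}D.\;P'[y:=\mathsf{in}_D\,d].$$

These terms have the required types, and $\mathsf{unfold}\,(\mathsf{fold}\,x)\twoheadrightarrow P'[y:=\mathsf{in}_D\,L]$. By Lemma 3(1), the last term belongs to $[\![P[y:=E]]\!]$. By Lemma 3(2), it reduces to a member of $[\![x]\!]=\{x\}$. ∎

**Theorem 3 (Rigidity).** *Let the system be weakly normalizing, and let $\Gamma\vdash A:*$. Every embedding of $A$ into itself is trivial.*

*Proof.* Otherwise the embedding is proper, by Lemma 1. Apply Theorem 2 to the wrapper of Example 1, and extend $\Gamma'$ by variables $c:D$ and $g:D\to D$. For terms $M,N$ of type $D$, put

$$M\cdot N=\mathsf{unfold}\,M\,(\lambda a{:}D.\,\lambda k{:}D{\to}D.\;k\,N),$$

which has type $D$. Define

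$$h=\lambda d{:}D.\;g\,(d\cdot d),\qquad\omega=\mathsf{fold}\,(\lambda z.\;z\,c\,h).$$

Then $\omega\cdot\omega$ is well typed, and

$$\omega\cdot\omega\;\twoheadrightarrow\;(\lambda z.\,z\,c\,h)\,(\lambda a\,k.\,k\,\omega)\;\twoheadrightarrow\;h\,\omega\;\twoheadrightarrow\;g\,(\omega\cdot\omega).$$

If $V$ is a normal form of $\omega\cdot\omega$, then so is $g\,V$. This contradicts Church–Rosser. ∎

**Corollary 1 (Antisymmetry).** *In a weakly normalizing system, $A\lhd B$ and $B\lhd A$ imply $A=_\beta B$.*

*Proof.* Let $e_1:A\to B$ and $e_2:B\to A$ be embeddings. Their composite on $B$ is trivial, so $e_1\,(e_2\,y)=_\beta y$. If $e_1$ were proper, then $e_1\,(e_2\,y)$ would reduce to an abstraction, which is not convertible to a variable. Hence $e_1\,x\twoheadrightarrow x$ by Lemma 1. In $\Gamma,x{:}A$ these two terms have types $B$ and $A$, so (U) applies. ∎

## 6 Recursors and Fixed-Point Combinators

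**Definition 4 (Recursor).** A *numeral system with a recursor* in $\Gamma$ consists of terms, typed in $\Gamma$,

$$N:*,\qquad\mathsf Z:N,\qquad\mathsf S:N\to N,\qquad\mathsf{Rec}:N\to(N\to N\to N)\to N\to N$$

that satisfy (1) for fresh variables $a,f,x$.

The definition asks for recursion at the single result type $N$, and for conversion rather than reduction. Any β-definition of the recursors of Gödel's System T supplies such terms. The context may contain arbitrary assumptions, including inconsistent ones.

**Theorem 4 (No Recursor).** *A weakly normalizing functional PTS has none of the following, in any context and at any sort $*$ with $(*,*,*)\in\mathcal R$.*

1. *A numeral system with a recursor.*
2. *Types $B,T:*$ and terms $\mathsf{cons}:B\to T\to T$, $\;\mathsf{hd}:T\to B$, $\;\mathsf{tl}:T\to T$ such that $\mathsf{hd}\,(\mathsf{cons}\,b\,x)=_\beta b$ and $\mathsf{tl}\,(\mathsf{cons}\,b\,x)=_\beta x$ for fresh $b,x$.*
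3. *Types $B,T:*$ with $(B\to T)\lhd T$.*

*Proof.* (1) The successor is an embedding, with left inverse $\mathsf{Rec}\,\mathsf Z\,(\lambda u\,v.\,u)$. Theorem 3 gives $\mathsf S\,x=_\beta x$, and hence $\mathsf S\,\mathsf Z=_\beta\mathsf Z$. Then

$$a=_\beta\mathsf{Rec}\,a\,f\,\mathsf Z=_\beta\mathsf{Rec}\,a\,f\,(\mathsf S\,\mathsf Z)=_\beta f\,\mathsf Z\,a,$$

which contradicts Church–Rosser.

(2) After adding $b:B$ to the context, $\mathsf{cons}\,b$ embeds $T$ into itself. So $\mathsf{cons}\,b\,x=_\beta x$, and $\mathsf{hd}\,x$ reduces to $b$. But $b$ is not free in $\mathsf{hd}\,x$.

(3) After adding $b:B$, we have $T\lhd(B\to T)$, using constant functions and evaluation at $b$. Corollary 1 gives $T=_\beta B\to T$. The normal form of $T$ would then be a proper subterm of itself. ∎

All eight systems of the λ-cube are functional and strongly normalizing [3, Sect. 5.3]. Theorem 4 therefore applies to System F, to F$_\omega$ and to the Calculus of Constructions. Part 2 covers streams. It also covers lists with case analysis, since default values for the empty list can be added to the context.

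There is no conflict with calculi that have primitive inductive types. To translate a primitive successor, we would need a constructor of type $W_{\mathsf{nat}}\to\mathsf{nat}$, which is not positive.

We finally consider Type:Type, the PTS with one sort $*$, the axiom $(*,*)$ and the rule $(*,*,*)$. It is not normalizing, and it has a closed term $\bot:\Pi X{:}{*}.X$ [11, 14].

**Theorem 5.** *In Type:Type the following are equivalent.*

1. *There is a closed $Y:\Pi R{:}{*}.\,(R\to R)\to R$ with $Y\,R\,f=_\beta f\,(Y\,R\,f)$.*
2. *There is a numeral system with a recursor in the empty context.*
3. *Some type has a proper embedding into itself in the empty context.*

*Proof.* (1)⇒(2). Put $N=Y\,{*}\,(\lambda X{:}{*}.\,\Pi C{:}{*}.\,C\to(X\to C)\to C)$. Then $N=_\beta\Pi C{:}{*}.\,C\to(N\to C)\to C$. The following terms are well typed and satisfy the equations (1):

$$
\begin{gathered}
\mathsf Z=\lambda C\,a\,k.\;a,\qquad\mathsf S=\lambda x\,C\,a\,k.\;k\,x,\\
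\mathsf{Rec}=\lambda a\,f.\;Y\,(N\to N)\,\bigl(\lambda h\,n.\;n\,N\,a\,(\lambda x.\,f\,x\,(h\,x))\bigr).
\end{gathered}
$$

(2)⇒(3). As in the proof of Theorem 4, the successor is an embedding, and Church–Rosser shows that it is not trivial. By Lemma 1 it is proper.

(3)⇒(1). Take $\Delta=R{:}{*},\,r{:}R$, and define

$$
\begin{aligned}
W_T&=(T\to T)\to\Pi C{:}{*}.\,(T\to(T\to R)\to C)\to C,\\
\langle a,k\rangle&=\lambda u\,C\,z.\;z\,a\,k,\\
\mathsf{in}_T&=\lambda a{:}T.\;\langle a,\lambda y{:}T.\,r\rangle,\\
\mathsf{out}_T&=\lambda w{:}W_T.\;w\,(\lambda y{:}T.\,y)\,T\,(\lambda a\,k.\,a).
\end{aligned}
$$

Conditions W1–W3 are immediate. The unused argument $u$ is there so that W4 follows as in Example 1. Theorem 2 gives $D$, $\mathsf{fold}$ and $\mathsf{unfold}$ in the context $\Delta$. For a variable $f:R\to R$, put

$$
\begin{aligned}
\mathsf{call}&=\lambda d{:}D.\;\mathsf{unfold}\,d\,(\lambda y{:}D.\,y)\,(D\to R)\,(\lambda a\,k.\,k),\\
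\omega&=\mathsf{fold}\,\langle\bot\,D,\;\lambda d{:}D.\,f\,(\mathsf{call}\,d\,d)\rangle.
\end{aligned}
$$

Then $\mathsf{call}\,\omega\,\omega\twoheadrightarrow f\,(\mathsf{call}\,\omega\,\omega)$. So $Y=\lambda R\,f.\;(\mathsf{call}\,\omega\,\omega)[r:=\bot\,R]$ is as required. ∎

## 7 Related Work

**Iteration and Recursion.** Parigot [15] studied the cost of the predecessor in iterative and recursive representations of data. The closest work to ours is that of Spławski and Urzyczyn [17]. They showed that recursors and retract types are interdefinable using βη, proved that retract types are not β-definable in System F, and left the β-definability of recursors as a conjecture. Theorem 4(1) proves it for all normalizing functional systems, at sorts closed under arrows, and Theorem 4(3) extends their result on retract types to the same systems. Abel and Matthes [1] obtain primitive recursion in an extension of F$_\omega$ by fixed points of type constructors.

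**Non-Derivability of Induction.** Geuvers [9, 10] uses models to show that induction and related principles are not derivable in second-order dependent type theory. Those results concern inhabitation, and can be circumvented by adding an axiom. Ours concerns conversion and holds in every context.

**Syntactic Models.** The idea of giving functions a component that application cannot observe comes from Boulier, Pédrot and Tabareau [6], who pair functions with Booleans to refute function extensionality. In our translation the type of the extra component depends, with negative occurrences, on the type being wrapped. We use it to strengthen an embedding, where they use it to refute an axiom.

**Non-Definability from Normalization.** Girard [11] showed that an operator testing equality of types destroys normalization, so it is not definable in System F. Harper and Mitchell [12] study variants of this argument. It does not apply directly to recursors, since adding them preserves normalization. Our argument uses the fact that a *defined* recursor, unlike a primitive one, is carried along by every wrapping translation.

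**Looping Combinators.** Howe [13] and Coquand and Herbelin [8] derive from paradoxes a sequence of terms with $Y_n\,f=_\beta f\,(Y_{n+1}\,f)$. Barthe and Coquand [4] give a term whose domain-free erasure is a fixed-point combinator, although the term itself is not one. Theorem 5 does not decide whether Type:Type has a true fixed-point combinator. It shows that constructing one is equivalent to constructing a recursor.

## 8 Conclusion

We have shown that, in a weakly normalizing functional pure type system, no type of a sort closed under arrows contains a proper copy of itself modulo β. Consequently no encoding in F$_\omega$ or the Calculus of Constructions gives the natural numbers their recursor, or lists and streams their destructors.

The restriction to β matters. Modulo βη, exchanging the arguments of a function of type $B\to B\to B$ is a nontrivial involution, so rigidity fails. Our translation does not respect η, because an η-expansion discards the extra component. It also relies on explicit type abstraction and application, so type assignment systems would need a different argument.

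## References

1. Abel, A., Matthes, R.: Fixed points of type constructors and primitive recursion. In: CSL (2004)
2. Baars, A.I., Swierstra, S.D.: Typing dynamic typing. In: ICFP (2002)
3. Barendregt, H.P.: Lambda calculi with types. In: Handbook of Logic in Computer Science, vol. 2. Oxford University Press (1992)
4. Barthe, G., Coquand, T.: Remarks on the equational theory of non-normalizing pure type systems. J. Funct. Program. 16(2) (2006)
5. Böhm, C., Berarducci, A.: Automatic synthesis of typed Λ-programs on term algebras. Theor. Comput. Sci. 39 (1985)
6. Boulier, S., Pédrot, P.-M., Tabareau, N.: The next 700 syntactical models of type theory. In: CPP (2017)
7. Cheney, J., Hinze, R.: A lightweight implementation of generics and dynamics. In: Haskell Workshop (2002)
8. Coquand, T., Herbelin, H.: A-translation and looping combinators in pure type systems. J. Funct. Program. 4(1) (1994)
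9. Geuvers, H.: Induction is not derivable in second order dependent type theory. In: TLCA (2001)
10. Geuvers, H.: Non-derivability results in polymorphic dependent type theory. arXiv:2603.04014 (2026)
11. Girard, J.-Y.: Interprétation fonctionnelle et élimination des coupures de l'arithmétique d'ordre supérieur. Thèse d'État, Université Paris VII (1972)
12. Harper, R., Mitchell, J.C.: Parametricity and variants of Girard's J operator. Inf. Process. Lett. 70(1) (1999)
13. Howe, D.J.: The computational behaviour of Girard's paradox. In: LICS (1987)
14. Hurkens, A.J.C.: A simplification of Girard's paradox. In: TLCA (1995)
15. Parigot, M.: On the representation of data in lambda-calculus. In: CSL '89 (1990)
16. Paulin-Mohring, C.: Inductive definitions in the system Coq: rules and properties. In: TLCA (1993)
17. Spławski, Z., Urzyczyn, P.: Type fixpoints: iteration vs. recursion. In: ICFP (1999)

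## A Typing Rules

In the second and third rules, $x$ is fresh.

$$
\frac{(s_1,s_2)\in\mathcal A}{\vdash s_1:s_2}\qquad
\frac{\Gamma\vdash A:s}{\Gamma,x{:}A\vdash x:A}\qquad
\frac{\Gamma\vdash M:B\quad\Gamma\vdash A:s}{\Gamma,x{:}A\vdash M:B}
$$

$$
\frac{\Gamma\vdash A:s_1\quad\Gamma,x{:}A\vdash B:s_2\quad(s_1,s_2,s_3)\in\mathcal R}{\Gamma\vdash\Pi x{:}A.B:s_3}\qquad
\frac{\Gamma,x{:}A\vdash M:B\quad\Gamma\vdash\Pi x{:}A.B:s}{\Gamma\vdash\lambda x{:}A.M:\Pi x{:}A.B}
$$

$$
\frac{\Gamma\vdash M:\Pi x{:}A.B\quad\Gamma\vdash N:A\quad\Gamma\vdash\Pi x{:}A.B:s}{\Gamma\vdash M\,N:B[x:=N]}\qquad
\frac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A=_\beta B}{\Gamma\vdash M:B}
$$

The third premise of the application rule is usually omitted. The usual proofs of substitution and of correctness of types go through with it in place, and they show that it is redundant. We keep it for the induction in Theorem 1.

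## B Proofs of Lemmas and Theorems

### B.1 Proof of Lemma 1

Suppose that $e\,x$ does not reduce to an abstraction, and let $y$ be fresh. Write $M\prec N$ if $N$ results from $M$ by replacing each free occurrence of $y$, without capture, by some reduct of $e\,x$.

Let $M\prec N$, and let $N$ reduce in one step to $N_1$. If the redex lies in an inserted term, then $M\prec N_1$. Otherwise its application node belongs to $M$. So does its abstraction node, because no inserted term is an abstraction. Contracting this redex in $M$ gives $M_1$ with $M_1\prec N_1$, since the bound variable is not free in any inserted term.

By Church–Rosser, $p\,y\prec p\,(e\,x)\twoheadrightarrow x$. Hence $p\,y\twoheadrightarrow M$ for some $M\prec x$. The variable $x$ is not free in $p\,y$, so $M$ must be $y$. Thus $x$ is a reduct of $e\,x$. ∎

### B.2 Proof of Lemma 2

Two choices of $B$ are convertible. By Church–Rosser, either they are the same sort or both are products. In the second case both have sorts, and these agree by (U).

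If $B$ is a sort, then $M$ is boxed exactly when $(B,*)\in\mathcal A$, and the listed operations preserve the judgment $M:B$. If $B$ is a product of sort $s$, the operations preserve both $M:B$ and $B:s$, with $B$ still a product. Hence the answer is unchanged. The claim about the sort of a type follows in the same way from (U). ∎

### B.3 Proof of Lemma 3

(1) We use induction on $M$, treating $[\![M]\!]$, $[\![M]\!]^\circ$ and $[\![M]\!]^+$ in this order. If $M=x$, the result is $N'$, which still belongs to $[\![N]\!]$ after thinning. Other variables are unchanged, as is the extra member $s$ of $[\![s]\!]^\circ$.

In every other case, Lemma 2 shows that the same clause of Definition 3 applies before and after the substitution. Since $x$ is not declared in $\Delta$, we have $W_T[x:=N']=W_{T[x:=N']}$, and likewise for $\mathsf{in}$ and $\mathsf{out}$. The claim follows from the induction hypothesis, because the subscripts of $\mathsf{in}$ and $\mathsf{out}$ are arbitrary.

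(2) It suffices to treat one step, by induction on $M$. Suppose first that $M=(\lambda x{:}A.P)\,Q$ is the redex. According to whether the abstraction is boxed, a member of $[\![M]\!]$ has the form

$$\mathsf{out}_T\,(\mathsf{in}_{T'}\,(\lambda x{:}A'.P'))\;Q'\qquad\text{or}\qquad(\lambda x{:}A'.P')\,Q',$$

with $P'\in[\![P]\!]$ and $Q'\in[\![Q]\!]$. By W3, both reduce to $P'[x:=Q']$. This belongs to $[\![P[x:=Q]]\!]$ by part 1.

If the step is in a proper subterm, apply the induction hypothesis to the translation of that subterm. By Lemma 2, the clauses used for the rest of the term are unchanged, including those for the body of a binder whose domain is reduced. For $[\![M]\!]^\circ$, reduce the argument of $\mathsf{out}_T$ if it is present. For $[\![M]\!]^+$, reduce every copy of the subscript of $W$. ∎

### B.4 Proof of Lemma 4

We use induction on $M$, treating the three sets in the same order. Generation supplies the legality of subterms.

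- **Variables and applications.** These cases follow directly from the induction hypothesis.
- **Sorts, products and abstractions.** Let $L_1,L_2$ be the terms to which $\mathsf{pack}$ was applied. For a sort they are equal. Otherwise their domains $A_1,A_2$ are convertible by induction. Their bodies are then convertible by induction, in the contexts $\Gamma_i,x{:}A_i$. So $L_1=_\beta L_2$, which suffices if $M$ is not boxed. If $M$ is boxed, then $M_i=\mathsf{in}_{T_i}L_i$. By W1 and generation, $T_i$ is convertible to a type of $L_i$. Hence $T_1=_\beta T_2$ by (U), and $M_1=_\beta M_2$.
- **The set $[\![M]\!]^\circ$.** If $M$ is a sort, every member reduces to $M$ by W3. Otherwise only the boxed case is new, where $M_i=\mathsf{out}_{T_i}M_i'$. We already know that $M_1'=_\beta M_2'$. By W1 and generation, $W_{T_i}$ is convertible to a type of $M_i'$. So (U) gives $W_{T_1}=_\beta W_{T_2}$, and W4 gives $T_1=_\beta T_2$.
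- **The set $[\![M]\!]^+$.** The new case is $M_i=W_{A_i}$ with $A_i\in[\![M]\!]^\circ$. By W4, $A_i$ is legal in $\Gamma_i$. The previous case gives $A_1=_\beta A_2$. ∎

### B.5 Proof of Theorem 1

For a sort $s$, put $\hat s=W_s$ if $(s,*)\in\mathcal A$, and $\hat s=s$ otherwise. Then $\hat s\in[\![s]\!]^+$, and by W3 every member of $[\![s]\!]^+$ reduces to $\hat s$. We begin with two observations.

**(a)** *Part 1 for a judgment $\Gamma\vdash A:s$ implies part 2 for it.* Part 1 and subject reduction give $A'\in[\![A]\!]$ of type $\hat s$. Put $A^\circ=\mathsf{out}_s\,A'$ if $(s,*)\in\mathcal A$, and $A^\circ=A'$ otherwise. Put $A^+=W_{A^\circ}$ if $s=*$, and $A^+=A^\circ$ otherwise. Both have type $s$, by W2.

**(b)** Suppose that part 1 holds for $\Gamma\vdash Q:s$, where $Q=\Pi x{:}A.B$, and take $Q^\circ$ and $Q^+$ from (a). By W3, $Q^\circ$ reduces to some

$$L=\Pi x{:}A^+.\,B^+\qquad\text{with }A^+\in[\![A]\!]^+,\ B^+\in[\![B]\!]^+.$$

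Hence $\Gamma'\vdash L:s$. By generation, $A^+$ and $B^+$ have sorts, and $\Gamma',x{:}A^+$ is a translation of $\Gamma,x{:}A$. Moreover $Q^+$ reduces to $W_L$ if $s=*$, and to $L$ otherwise.

We now prove part 1, for all translations $\Gamma'$, by induction on the derivation.

- **Axiom** $s_1:s_2$. Take $\mathsf{in}_{s_2}\,s_1$ if $(s_2,*)\in\mathcal A$, and $s_1$ otherwise. This term has type $\hat s_2$.
- **Variable.** The variable is declared in $\Gamma'$ with a type in $[\![A]\!]^+$.
- **Weakening.** Apply the induction hypothesis to $\Gamma'$ without its last entry. Then use thinning and Lemma 2.
- **Product.** By (a), choose $A^+:s_1$ in $\Gamma'$, and then $B^+:s_2$ in $\Gamma',x{:}A^+$. The term $L=\Pi x{:}A^+.B^+$ has type $s_3$. Take $\mathsf{in}_{s_3}L$ if $(s_3,*)\in\mathcal A$, and $L$ otherwise. This term has type $\hat s_3$.
- **Abstraction.** Apply (b) to the second premise. The induction hypothesis for the first premise gives $M'\in[\![M]\!]$ in $\Gamma',x{:}A^+$, with a type in $[\![B]\!]^+$. By coherence and conversion, $M':B^+$. So $\lambda x{:}A^+.M'$ has type $L$. If $s=*$, apply $\mathsf{in}_L$ to it. In either case the result belongs to $[\![\lambda x{:}A.M]\!]$, and it has type $Q^+$ by conversion.
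- **Application.** Apply (b) to the third premise. The other induction hypotheses, coherence and conversion give $M':Q^+$ and $N':A^+$. Let $F=\mathsf{out}_L\,M'$ if $s=*$, and $F=M'$ otherwise. Then $F\in[\![M]\!]^\circ$ and $F:L$. Hence $F\,N'$ has type $B^+[x:=N']$, which belongs to $[\![B[x:=N]]\!]^+$ by Lemma 3(1).
- **Conversion.** The induction hypothesis gives $M':A'$ with $A'\in[\![A]\!]^+$, and (a) gives $B^+:s$. Let $C$ be a common reduct of $A$ and $B$. By Lemma 3(2), $A'$ and $B^+$ reduce to members of $[\![C]\!]^+$. These are legal by subject reduction, and so convertible by coherence. Hence $A'=_\beta B^+$ and $M':B^+$.

Part 2 follows by (a). Finally, $\Delta$ is a translation of the empty context, and part 2 extends a translation of $\Gamma$ to a translation of any well-formed $\Gamma,x{:}A$. ∎
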